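\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
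\DeclareMathOperator{\cd}{cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{teor}{Theorem}
\renewcommand{\theteor}{\Alph{teor}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Specializations of generalized line bundles]{Specializations of generalized line bundles on primitive multiple curves and their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Generalized line bundles, primitive multiple curves, compactified Jacobian, dominance order, commuting matrices}
\subjclass[2020]{14D20; 14H60; 14C05}

\begin{abstract}
We determine which irreducible components of the Simpson moduli space pass through any given stable generalized line bundle on a primitive multiple curve of arbitrary multiplicity. The answer depends only on the local indices of the sheaf and is expressed by a dominance order. It follows that all the components containing stable generalized line bundles have one such sheaf in common. In particular, the locus of these sheaves is always connected, as Savarese expected. Inside this locus we find the irreducible components, with their dimensions, of every intersection of components, and we compute the dimension of the Zariski tangent space at every point. The results hold in any characteristic.
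\end{abstract}

\maketitle

\section*{Introduction}

This paper describes how the components of generalized line bundles fit together in the moduli space of semistable sheaves on a primitive multiple curve. The components were found by Chen and Kass \cite{CK} for ribbons and by Savarese \cite{S} in any multiplicity. By means of some explicit deformations, Savarese proved in several cases that they are connected to each other. We give a necessary and sufficient condition for the existence of a deformation with prescribed indices, valid for every generalized line bundle.

\subsection*{Primitive multiple curves and their moduli spaces}

Let $X=C_n$ be a primitive multiple curve of multiplicity $n\ge2$ and arithmetic genus $g_n$ over an algebraically closed field $\K$. Let $C$ be its reduced subcurve and $\sN$ its nilradical, and set $\delta=-\deg(\sN/\sN^2)$. A generalized line bundle $\sF$ on $X$ has at each closed point $P$ a \emph{local indices-vector} $b_P(\sF)$. This is a non-decreasing sequence of $n-1$ non-negative integers, which vanishes exactly when $\sF$ is free at $P$. The \emph{indices-vector} of $\sF$ is $b(\sF)=\sum_Pb_P(\sF)$.

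Let $\rM$ be the moduli space of semistable sheaves of generalized rank $n$ and generalized degree $D$, and let $\rG\subset\rM$ be the open subscheme of stable generalized line bundles. It can be non-empty only for $\delta>0$. Call a vector $c$ \emph{admissible} if it is the indices-vector of a point of $\rG$, and let $\bar Z_c\subset\rM$ be the closure of the set of these points. The main theorem of \cite{S} (Theorems 5.6 and 5.9 and Corollary 5.13 there) has three parts.
\begin{enumerate}
\item The $\bar Z_c$ are the irreducible components of $\rM$ which meet $\rG$, and they have dimension $g_n$.
\item The locus $\rG$ is connected if $n\le3$, or if $n$ divides $D-\binom n2\delta$, or if $\delta$ is larger than an unspecified bound.
\item The tangent space has an explicit dimension at a general point of $\bar Z_c$.
\end{enumerate}
Connectedness in general is left open in \cite[Remark 5.10]{S}. For $n\ge4$, the tangent space is computed in \cite{S} only for local indices of a special form.

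Related work concerns mostly curves lying on a surface. Components of nilpotent cones of Higgs bundles are classified by Bozec \cite{Bo} and, for twists of large degree, by Bai and Fang \cite{BF}. Those of Hilbert schemes of non-reduced plane curves are classified by Luan \cite{L}. The closest result to ours is due to Hausel and Hitchin \cite[Theorem 1.2]{HH}: a stable $\mathbb C^*$-fixed Higgs bundle of type $(1,\dotsc,1)$ is very stable if and only if the composite of its Higgs maps has no repeated zero. To our knowledge, the set of components through an arbitrary point of $\rG$ had not been determined for any $n\ge3$. The difficulty is that for $n\ge3$ the stalk of a generalized line bundle is not determined by its indices, and can depend on continuous parameters \cite[\S3]{S}. We show that these parameters have no effect on the answer.

\subsection*{Structure of the work and main results}

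Section \ref{SecGen} recalls the indices and orders them. For an indices-vector $b=(b_1,\dotsc,b_{n-1})$ put
\[
|b|=\sum_{j=1}^{n-1}b_j,\qquad s_i(b)=i\sum_{j=i}^{n-1}b_j-(n-i)\sum_{j=1}^{i-1}b_j .
\]
We write $c\preceq b$ if $|c|\equiv|b|\pmod n$ and $s_i(c)\le s_i(b)$ for $1\le i\le n-1$.

Section \ref{SecLoc} contains the heart of the argument, a statement of linear algebra (Theorem \ref{Thm:local}).

\begin{teor}\label{TeorA}
Let $\mx,\my$ be commuting nilpotent matrices, and let $\Omega$ be a nilpotent conjugacy class whose closure contains $\my$. Then $(\mx,\my)$ is a limit of commuting pairs $(\mx',\my')$ with $\my'\in\Omega$.
\end{teor}

Section \ref{SecSpec} deduces from it the possible indices of the deformations of any generalized line bundle (Theorem \ref{Thm:spec}). No stability is needed there, and the result holds also in higher rank. Section \ref{SecStab} shows that there is a greatest admissible vector $b^{\max}$ and gives a formula for it.

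Section \ref{SecMod} studies the moduli space. Its first part is about the global geometry, and Theorems \ref{Thm:incidence}, \ref{Thm:conn} and \ref{Thm:inter} can be summarized as follows.

\begin{teor}\label{TeorB}
Let $n$, $\delta$ and $D$ be arbitrary, with $\rG\ne\emptyset$.
\begin{enumerate}
\item A stable generalized line bundle $\sF$ lies on $\bar Z_c$ if and only if $c=\sum_Pc_P$ for some indices-vectors $c_P\preceq b_P(\sF)$.
\item There is a stable generalized line bundle lying on all the $\bar Z_c$. In particular, $\rG$ is connected.
\item The points of $\rG$ whose non-zero local indices-vectors are $u^1,\dotsc,u^l$ form, if there are any, an irreducible stratum of dimension $g_n-\sum_j(u^j_{n-1}-1)$. Every intersection of components of $\rG$ is a union of strata, and its irreducible components are given by an explicit combinatorial rule.
\end{enumerate}
\end{teor}

The second part is about the local geometry (Theorems \ref{Thm:tangent} and \ref{Thm:sing}).

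\begin{teor}\label{TeorC}
Let $\sF\in\rG$ have indices-vector $b$, and set $b_0=0$. Then $\dim T_{\sF}\rM=g_n+e(\sF)$, where $e(\sF)$ is the length of $\un{\End}(\sF)/\sO_X$. Moreover,
\[
\sum_{h=1}^{n-1}\min\{h,n-h\}(b_h-b_{h-1})\le e(\sF)\le\sum_{k=1}^{n-1}\ \min_{0\le i<n-k}(b_{i+k}-b_i),
\]
and both bounds are attained for every admissible $b$. The scheme $\rM$ is a local complete intersection at $\sF$, and $\rM_{\mathrm{red}}$ is smooth at $\sF$ if and only if no local index of $\sF$ exceeds $1$.
\end{teor}

The lower bound is the generic value found in \cite{S}. All these results concern the open set $\rG$. We do not describe the points of $\bar Z_c$ outside it, which are strictly semistable or supported on $C_{n-1}$.

\section{Generalities on indices}\label{SecGen}

This section fixes the notation and translates indices into partitions.

\subsection{Primitive multiple curves and indices}

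Throughout, $\K$ is an algebraically closed field of any characteristic and sheaves are coherent. A \emph{primitive multiple curve} $X=C_n$ of multiplicity $n\ge2$ is an irreducible Cohen--Macaulay curve such that $C=X_{\mathrm{red}}$ is smooth and projective, and the nilradical $\sN$ is locally principal with $\sN^{n}=0\ne\sN^{n-1}$. We set $\cC=\sN/\sN^2$, $\delta=-\deg\cC$ and $g_n=1-\chi(\sO_X)$.

At a closed point $P$, let $y\in\sO_{X,P}$ generate $\sN_P$ and let $x\in\sO_{X,P}$ lift a uniformizer of $C$. The completion of $\sO_{X,P}$ is then
\[
A=\K[[x]][y]/(y^n).
\]
In particular, $X$ is Gorenstein, so $\un{\Ext}^1(\sF,\sO_X)=0$ for every pure sheaf $\sF$ of dimension $1$.

\begin{defi}
A \emph{generalized vector bundle} of rank $r$ is a pure sheaf $\sF$ whose generic stalk is free of rank $r\ge1$. For $r=1$ it is a \emph{generalized line bundle}. Let $\sF^{(i)}$ be the subsheaf annihilated by $\sN^i$. For $1\le i\le n-1$, the $i$-th entry of the \emph{local indices-vector} $b_P(\sF)$ is the length at $P$ of the cokernel of the multiplication map
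\[
(\sF/\sF^{(n-1)})\otimes\cC^{\otimes i}\longrightarrow\sF^{(n-i)}/\sF^{(n-i-1)} .
\]
We set $b(\sF)=\sum_Pb_P(\sF)$. We call $\sF$ \emph{elementary} if no local index exceeds $1$.
\end{defi}

For $r=1$ these are the indices of \cite[Definition 2.16]{S}, by \cite[Lemma 2.13]{S}.

\subsection{The dominance order}

An \emph{indices-vector} is any sequence of integers $0\le b_1\le\dotsb\le b_{n-1}$. We put $b_0=0$ and $w(b)=b_{n-1}$. The linear forms of the introduction can be written as
\[
s_i(b)=i|b|-n\sum_{j<i}b_j .
\]
They determine $b$, so $\preceq$ is a partial order, and it is compatible with sums. Since $s_1+s_{n-1}=nw$, the relation $c\preceq b$ implies $w(c)\le w(b)$.

For $1\le h\le n-1$, let $\eps_h=(0,\dotsc,0,1,\dotsc,1)$ have its first $1$ in position $h$. Set also $\eps_0=\eps_n=0$. Every $b$ is in a unique way a sum of $w(b)$ vectors $\eps_h$ with $1\le h\le n-1$, in which $\eps_h$ occurs $b_h-b_{h-1}$ times.

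For a partition $\mu=(\mu_1\ge\mu_2\ge\dotsb)$ of the integer $|\mu|$, put $\sigma_i(\mu)=\mu_1+\dotsb+\mu_i$. We write $\lambda\le\mu$ if $|\lambda|=|\mu|$ and $\sigma_i(\lambda)\le\sigma_i(\mu)$ for all $i$. Partitions are added termwise. Let $\cP_n$ be the set of partitions with at most $n$ non-zero parts. For $\mu\in\cP_n$ set
\[
b(\mu)=(\mu_1-\mu_2,\ \mu_1-\mu_3,\ \dotsc,\ \mu_1-\mu_n).
\]
This map is additive and sends $(1^h)$ to $\eps_h$.

\begin{lemma}\label{Lem:dictionary}
A partition $\lambda\in\cP_n$ is determined by $|\lambda|$ and $b(\lambda)$. For $\mu\in\cP_n$, the map $\lambda\mapsto b(\lambda)$ is a bijection from $\{\lambda\in\cP_n\mid\lambda\le\mu\}$ onto the set of indices-vectors $c\preceq b(\mu)$.
\end{lemma}

\begin{proof}
A direct computation gives
\[
|b(\lambda)|=n\lambda_1-|\lambda|,\qquad s_i(b(\lambda))=n\sigma_i(\lambda)-i|\lambda| .
\]
This proves everything except surjectivity. Given $c\preceq b(\mu)$, the number $\lambda_1=(|c|+|\mu|)/n$ is an integer. Put $\lambda_{i+1}=\lambda_1-c_i$. By the same formulae, the non-increasing sequence $\lambda$ has sum $|\mu|$ and partial sums at most those of $\mu$. Hence $\lambda_n\ge\mu_n\ge0$, and $\lambda$ is the required partition.
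\end{proof}

Applying the lemma to partitions with at most two columns, we get the following.

\begin{cor}\label{Cor:small}
Each $\eps_h$ is minimal for $\preceq$. For $1\le i\le j\le n-1$, the vectors $c\preceq\eps_i+\eps_j$ are the $\eps_{i-k}+\eps_{j+k}$ with $0\le k\le\min\{i,n-j\}$.
\end{cor}

\subsection{Indices and quotients of finite length}

The \emph{shape} of a finite-dimensional vector space $T$ with a nilpotent operator $y$ is the partition $\mu(T)$ with parts $\mu_i(T)=\dim y^{i-1}T/y^iT$. It is the transpose of the Jordan type, and it is additive in direct sums. The number $\sigma_i(\mu(T))$ is the corank of $y^i$, so the shape can only increase under specialization.

For a ring $S$ put $A_S=S[y]/(y^n)$. In the next lemma, $S$ is a principal ideal domain containing a field over which all the proper quotients of $S$ are finite-dimensional. Dimensions are taken over this field. For an $A_S$-module $M$ we let $M^{(i)}$ be the kernel of $y^i$ and we set
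\[
b_i(M)=\dim\coker\bigl(y^i\colon M/M^{(n-1)}\to M^{(n-i)}/M^{(n-i-1)}\bigr).
\]
For the completed stalk of a generalized vector bundle these are the local indices.

\begin{lemma}\label{Lem:cokernel}
If $M\subset E=A_S^{\,r}$ is a submodule with finite-dimensional quotient $T$, then $b(M)=b(\mu(T))$.
\end{lemma}

\begin{proof}
We have $M^{(n-i)}=M\cap y^iE$, whence exact sequences
\[
0\to M^{(n-i)}/M^{(n-i-1)}\to y^iE/y^{i+1}E\to y^iT/y^{i+1}T\to0 .
\]
Multiplication by $y^i$ maps the sequence for $0$ to the sequence for $i$, and it is bijective on the middle terms. Therefore $b_i(M)=\mu_1(T)-\mu_{i+1}(T)$.
\end{proof}

\section{Local specialization theorem}\label{SecLoc}

This section proves Theorem \ref{TeorA}. For a partition $\lambda$ of $m$, let $V_\lambda$ be the variety of commuting pairs $(\mx,\my)$ of $m\times m$ matrices such that $\my$ is nilpotent of shape $\lambda$. Let $\bar V_\lambda$ be its closure, and let $N_\lambda\subset V_\lambda$ be the subset where $\mx$ is nilpotent too. Every point of $\bar V_\lambda$ has shape at least $\lambda$. Theorem \ref{TeorA} is the following converse.

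\begin{thm}[Local Specialization Theorem]\label{Thm:local}
If $\lambda\le\mu$, then $N_\mu\subset\bar V_\lambda$.
\end{thm}

It is not enough to treat adjacent partitions, because a deformation may separate the eigenvalues of $\mx$, and then it cannot be followed by the next one. A dimension count will keep the eigenvalues together, and two symmetries will provide enough cases in which the count is useful.

From now on $R=\K[[t]]$. We will often use a standard fact: if $z$ is a closed point in the closure of a constructible subset $U$ of a variety, then there is an $R$-point with special point $z$ and generic point in $U$.

\subsection{Commuting matrices}

The first lemma is well known (cf.\ \cite{Ba,Bas}).

\begin{lemma}\label{Lem:VN}
Let $\lambda$ be a partition of $m$.
\begin{enumerate}
\item $V_\lambda$ is irreducible of dimension $m^2$. On it $\mx$ has at most $\lambda_1$ distinct eigenvalues, and exactly $\lambda_1$ on a dense open subset.
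\item $N_\lambda$ is irreducible of dimension $m^2-\lambda_1$. The pairs having a cyclic vector form a dense open subset of it.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\my$ of shape $\lambda$ and let $E$ be the algebra of matrices commuting with it. The conjugacy class of $\my$ has dimension $m^2-\dim E$. The quotient of $E$ by its radical is $\prod_h\Mat_{a_h}(\K)$, where $a_h=\lambda_h-\lambda_{h+1}$ is the number of Jordan blocks of size $h$, so $\sum a_h=\lambda_1$. An element of $E$ has the same set of eigenvalues as its image in this product. Moreover, the nilpotent matrices form an irreducible subvariety of codimension $a$ of $\Mat_a(\K)$. Sweeping by $\mathrm{GL}_m$, we get all the assertions but the last one. Having a cyclic vector is an open condition, and it holds for $\K[x,y]/(x^{\lambda_{i+1}}y^i\mid i\ge0)$.
\end{proof}

We need one deeper result. It is the matrix form of a theorem of Brian\c con \cite{Br} (see \cite{Ba,Bas}), and it was proved in every characteristic by Premet \cite{P}.

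\begin{fact}\label{Fact:Briancon}
The variety of commuting pairs of nilpotent $m\times m$ matrices is irreducible.
\end{fact}

As $N_{(1^m)}$ is a non-empty open subset of this variety, Theorem \ref{Thm:local} holds for $\lambda=(1^m)$.

\begin{lemma}\label{Lem:fibre}
If $z\in N_\mu\cap\bar V_\kappa$, then $z\in\overline{N_\nu}$ for some $\nu$ with $\kappa\le\nu\le\mu$ and $\nu_1=\kappa_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:VN}, the characteristic polynomial of $\mx$ maps the irreducible variety $\bar V_\kappa$ to a variety of dimension at most $\kappa_1$. So a component $Y$ of the fibre through $z$, chosen with $z\in Y$, has dimension at least $m^2-\kappa_1$. The generic point of $Y$ lies in some $N_\nu$ with $\nu\ge\kappa$, and $\dim N_\nu=m^2-\nu_1\le m^2-\kappa_1$. Hence $\nu_1=\kappa_1$ and $Y=\overline{N_\nu}$. Finally $\nu\le\mu$, because $z\in Y$.
\end{proof}

\subsection{Lattices and two symmetries}

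Fix $n\ge2$ and put
\[
O=\K[[x]],\qquad B=\K[[t,x]],\qquad O'=B[1/t].
\]
The ring $O'$ is a principal ideal domain. By Weierstrass preparation, its proper quotients are finite-dimensional over $\K((t))$. Thus Lemma \ref{Lem:cokernel} applies to both $O$ and $O'$.

\begin{defi}
Let $S$ be $O$, $B$ or $O'$. A \emph{lattice} over $S$ is an $A_S$-module $M$, free of rank $n$ over $S$, with $y^{n-1}M\ne0$. A \emph{deformation} of a lattice $M$ over $O$ is a lattice $\wt M$ over $B$ with $\wt M/t\wt M\cong M$. Its \emph{generic indices-vector} is $b(\wt M[1/t])$.
\end{defi}

The completed stalks of a generalized line bundle are lattices over $O$. For any lattice $M$, taking the coefficient of $y^{n-1}$ gives a bijection
\begin{equation}\label{Eq:Hom}
\Hom_{A_S}(M,A_S)\cong\Hom_S(M,S).
\end{equation}
Its inverse sends $\ell$ to the map $v\mapsto\sum_{k=0}^{n-1}\ell(y^kv)\,y^{n-1-k}$.

\begin{lemma}\label{Lem:embed}
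Let $M$ be a lattice over $O$ and let $\mu\in\cP_n$ satisfy $b(\mu)=b(M)$. Then $M$ is isomorphic to an ideal $I\subset A$ such that $A/I$ has shape $\mu$.
\end{lemma}

\begin{proof}
The submodule $M^{(1)}=Ov$ is a direct summand of rank $1$ over $O$. Choose $\ell$ with $\ell(v)=x^{\mu_n}$. The corresponding map $M\to A$ sends $v$ to $x^{\mu_n}y^{n-1}$. It is injective, since every non-zero submodule meets $M^{(1)}$ non-trivially. The shape $\mu'$ of its cokernel has $\mu'_n=\mu_n$, and $b(\mu')=b(\mu)$ by Lemma \ref{Lem:cokernel}. Hence $\mu'=\mu$.
\end{proof}

\begin{prop}\label{Prop:equiv}
For $\lambda\le\mu$ in $\cP_n$ the following are equivalent:
\begin{enumerate}
\item $N_\mu\subset\bar V_\lambda$;
\item every lattice over $O$ with indices-vector $b(\mu)$ has a deformation with generic indices-vector $b(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). By Lemma \ref{Lem:embed}, we may take the lattice to be an ideal $I$ such that $T=A/I$ has shape $\mu$. Choose an $R$-point of $\bar V_\lambda$ with special point $T$ and generic point in $V_\lambda$. Here $\my^n=0$ and $\mx$ is nilpotent modulo $t$. So we obtain an $A_B$-module $\wt T$, finite and free over $R$, with $\wt T/t\wt T=T$. Lifting the generator of $T$ gives a surjection $A_B\to\wt T$. Its kernel $\wt I$ has no $t$-torsion and satisfies $\wt I/t\wt I=I$. Hence $\wt I$ is free of rank $n$ over $B$. By Lemma \ref{Lem:cokernel}, its generic indices-vector is $b(\lambda)$.

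Assume (2). By Lemma \ref{Lem:VN}, it suffices to show that every cyclic module $T=A/I$ of shape $\mu$ lies in $\bar V_\lambda$. The lattice $I$ has indices-vector $b(\mu)$, so it has a deformation $\wt I$ as in (2). By \eqref{Eq:Hom}, the inclusion $I\subset A$ lifts to a map $\iota\colon\wt I\to A_B$. Since $\iota$ is injective modulo $t$, it is injective and its cokernel $\wt T$ has no $t$-torsion. The cokernel is killed by $\det\iota\notin tB$, so it is finite over $R$ by Weierstrass division. Thus $\wt T$ is free over $R$, and it defines a family of commuting pairs specializing to $T$. Its generic shape $\lambda'\in\cP_n$ has $|\lambda'|=|\mu|$, and $b(\lambda')=b(\lambda)$ by Lemma \ref{Lem:cokernel}. Hence $\lambda'=\lambda$.
\end{proof}

\begin{cor}\label{Cor:sym}
Let $\lambda\le\mu$ be in $\cP_n$. The validity of the inclusion $N_\mu\subset\bar V_\lambda$ is unchanged if one of the following operations is applied to both partitions:
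\begin{enumerate}
\item subtraction of $k\cdot(1^n)$, where $k\le\mu_n$;
\item the complement $\nu\mapsto\nu^*=(a-\nu_n,\dotsc,a-\nu_1)$, where $a\ge\mu_1$.
\end{enumerate}
Both operations preserve the relation $\lambda\le\mu$ and the number
\[
d(\lambda,\mu)=\sum_{i}\bigl(\sigma_i(\mu)-\sigma_i(\lambda)\bigr).
\]
\end{cor}

\begin{proof}
The operations are defined because $\mu_1\ge\lambda_1\ge\lambda_n\ge\mu_n$. The last assertion is clear for (1), and for (2) it follows from $\sigma_i(\nu^*)=ia-|\nu|+\sigma_{n-i}(\nu)$. Operation (1) does not change $b(\lambda)$ and $b(\mu)$, so Proposition \ref{Prop:equiv} applies.

For (2), let $M$ be a lattice over $S=O$ or $O'$. Choose a basis $v_1,\dotsc,v_n$ adapted to the flag $(M^{(j)})_j$, and write $yv_{j+1}\equiv\phi_jv_j$ modulo $M^{(j-1)}$. Then $b_i(M)=\dim S/(\phi_{n-i}\dotsm\phi_{n-1})$. Passing to $M^\vee=\Hom_S(M,S)$ transposes $y$ and reverses the order of the $\phi_j$. So
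\[
b_i(M^\vee)=b_{n-1}(M)-b_{n-1-i}(M),
\]
which is also the relation between $b(\nu^*)$ and $b(\nu)$. Since duality is an involution taking deformations to deformations, we conclude by Proposition \ref{Prop:equiv}.
\end{proof}

Operation (1) is analogous to the removal rules of Kraft and Procesi \cite{KP} for singularities of nilpotent orbit closures.

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{Thm:local}]
We prove the statement for $\lambda\in\cP_n$ by induction on $n$ and, for fixed $n$, on $d(\lambda,\mu)$. Note that every partition $\nu\ge\lambda$ lies in $\cP_n$. If $n=1$ or $d(\lambda,\mu)=0$, then $\lambda=\mu$ and there is nothing to prove.

For $n=2$ we use Proposition \ref{Prop:equiv}. Here $b(\lambda)=c$ and $b(\mu)=c+2k$ with $c,k\ge0$. On a lattice of index $c+2k$, in a suitable basis, $y$ acts as the value at $t=0$ of
\[
x^{c}\begin{pmatrix}-tx^k&x^{2k}\\-t^2&tx^k\end{pmatrix}.
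\]
This matrix has square zero and its entries generate the ideal $x^cO'$. So it defines a deformation with generic index $c$.

Let $n\ge3$ and $\lambda\ne\mu$. By Corollary \ref{Cor:sym}(1), we may assume $\mu_n=0$. Put $a=\mu_1$ and $m=|\mu|$. The complement $\mu^*$ with respect to $a$ has again first part $a$ and $n$-th part $0$, and it has size $na-m$. By Corollary \ref{Cor:sym}(2), we may therefore assume also
\[
m\le na/2 .
\]
If $\lambda_1=a$, then $\lambda^*\in\cP_{n-1}$, and we conclude by induction on $n$ and Corollary \ref{Cor:sym}(2). So let $\lambda_1\le a-1$, which forces $a\ge2$. If $a=2$, then $\lambda=(1^m)$ and Fact \ref{Fact:Briancon} applies.

It remains to treat $a\ge3$. Then
\[
2(n-1)(a-1)-na=(n-2)(a-2)-2\ge-1,
\]
so the integer $m$ is at most $(n-1)(a-1)$. Define $\kappa$ by
\[
\sigma_i(\kappa)=\min\{\sigma_i(\mu),\ i(a-1)\}\qquad(i\ge0).
\]
The right-hand side is non-decreasing and concave in $i$, and it equals $m$ for $i\ge n-1$. So $\kappa$ is a partition of $m$ lying in $\cP_{n-1}$. It satisfies $\kappa_1=a-1$, and $\lambda\le\kappa\le\mu$ because $\lambda_1\le a-1$.

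By induction on $n$ we have $N_\mu\subset\bar V_\kappa$. Let $z\in N_\mu$. By Lemma \ref{Lem:fibre}, $z\in\overline{N_\nu}$ with $\lambda\le\kappa\le\nu\le\mu$ and $\nu_1=a-1$. In particular $\nu\ne\mu$, so $d(\lambda,\nu)<d(\lambda,\mu)$. The second induction gives $N_\nu\subset\bar V_\lambda$, and hence $z\in\bar V_\lambda$.
\end{proof}

\section{Global specialization theorem}\label{SecSpec}

We now return to the curve $X$. This section makes no assumption on $\delta$ or on stability.

A \emph{deformation} of a sheaf $\sF$ on $X$ is an $R$-flat sheaf $\wt\sF$ on $X_R$ with special fibre $\sF$. Let $L$ be an algebraic closure of $\K((t))$. Every closed point of $X_L$ specializes to a unique closed point of $X$. If $\wt\sF_L$ is a generalized vector bundle, we denote by $c_P(\wt\sF)$ the sum of its local indices-vectors at the points specializing to $P$.

\begin{thm}[Global Specialization Theorem]\label{Thm:spec}
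Let $\sF$ be a generalized vector bundle on $X$.
\begin{enumerate}
\item For every deformation $\wt\sF$, the sheaf $\wt\sF_L$ is a generalized vector bundle and $c_P(\wt\sF)\preceq b_P(\sF)$ for all $P$.
\item Given indices-vectors $c_P\preceq b_P(\sF)$ for all $P$, there is a deformation such that $c_P(\wt\sF)=c_P$ for all $P$ and $\wt\sF_L$ is elementary.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r$ be the rank. Choose a line bundle $\sL$ so ample that $\sF^\vee\otimes\sL$ is globally generated and
\[
\Ext^1(\sF,\sL)=H^1(X,\sF^\vee\otimes\sL)=0 .
\]
Some $r$ sections of $\sF^\vee\otimes\sL$ form a basis at the generic point. They give an injection $\sF\to\sE=\sL^{\oplus r}$ whose cokernel $\sT$ has finite length. Let $\mu^P$ be the shape of $\sT_P$. By Lemma \ref{Lem:cokernel}, $b_P(\sF)=b(\mu^P)$.

Consider any $R$-flat quotient $\wt\sT$ of $\sE_R$ with special fibre $\sT$. Its support is finite over $R$. So it is the direct sum of its stalks $\wt\sT_P$ at the points $P$ of the special fibre, and these are finite free $R$-modules. Let $\lambda^P\in\cP_n$ be the shape of $\wt\sT_P\otimes_RL$, so that $\lambda^P\le\mu^P$. The kernel $\wt\sF$ of $\sE_R\to\wt\sT$ is a deformation of $\sF$, and $\wt\sF_L$ is a generalized vector bundle. The space $\wt\sT_P\otimes_RL$ is the sum of the stalks of $\wt\sT_L$ at the points specializing to $P$. Lemma \ref{Lem:cokernel} and additivity therefore give
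\begin{equation}\label{Eq:cP}
c_P(\wt\sF)=b(\lambda^P).
\end{equation}

(1) Let $\wt\sF$ be any deformation. Since $\Ext^1(\sF,\sE)=0$, multiplication by $t$ is surjective on the finite $R$-module $\Ext^1(\wt\sF,\sE_R)$. This module therefore vanishes, and $\sF\to\sE$ lifts to a map $\wt\sF\to\sE_R$. The lift is injective on the special fibre, so it is injective with flat cokernel. Thus $\wt\sF$ arises as above, and we conclude by \eqref{Eq:cP} and Lemma \ref{Lem:dictionary}.

(2) By Lemma \ref{Lem:dictionary}, $c_P=b(\lambda^P)$ with $\lambda^P\in\cP_n$ and $\lambda^P\le\mu^P$. Apply Theorem \ref{Thm:local} and Lemma \ref{Lem:VN}(1). We get an $R$-point of $\bar V_{\lambda^P}$ with special point $\sT_P$, at whose generic point the shape is $\lambda^P$ and $\mx$ has $\lambda^P_1$ distinct eigenvalues. It defines an $A_B$-module $\wt\sT_P$, finite and free over $R$, and hence a sheaf on $X_R$. As $\sE$ is locally free, $\sE\to\sT$ lifts to a surjection $\sE_R\to\bigoplus_P\wt\sT_P$. By \eqref{Eq:cP}, its kernel $\wt\sF$ has $c_P(\wt\sF)=c_P$.

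The support of $\wt\sT_P\otimes_RL$ has $\lambda_1^P$ points, and the first parts of the shapes at these points add up to $\lambda_1^P$. So each of these shapes is of the form $(1^h)$, and $\wt\sF_L$ is elementary.
\end{proof}

\section{Indices of stable generalized line bundles}\label{SecStab}

From now on $\delta>0$ and an integer $D$ is fixed. The generalized degree of a generalized line bundle is $\Deg\sF=\chi(\sF)-n\chi(\sO_C)$. We will use the following known results.

\begin{fact}\label{Fact:known}
\noindent
\begin{enumerate}
\item \textup{(\cite[\S\S3.3, 4.1]{D})} A line bundle $\sL$ on $X$ has $\Deg\sL=n\deg(\sL|_C)-\binom n2\delta$. For each integer $j$, those with $\deg(\sL|_C)=j$ form a non-empty irreducible variety.
\item \textup{(\cite[Corollary 3.8]{S})} Two generalized line bundles with isomorphic stalks at all closed points differ by the tensor product with a line bundle.
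\item \textup{(\cite[Theorem 4.2]{S})} A generalized line bundle with indices-vector $b$ is stable if and only if
\begin{equation}\label{Eq:stab}
s_i(b)<\frac{in(n-i)}2\,\delta\qquad(1\le i\le n-1).
\end{equation}
\end{enumerate}
\end{fact}

A generalized line bundle $\sF$ embeds in a line bundle, and by Lemma \ref{Lem:cokernel} the colength is congruent to $-|b(\sF)|$ modulo $n$. So, if $\Deg\sF=D$, the vector $b=b(\sF)$ satisfies
\begin{equation}\label{Eq:cong}
|b|\equiv D+\binom n2\delta\pmod n .
\end{equation}
We call an indices-vector \emph{admissible} if it satisfies \eqref{Eq:stab} and \eqref{Eq:cong}. Lemma \ref{Lem:strata} will show that this agrees with the terminology of the introduction.

\begin{prop}\label{Prop:max}
If $n=2$, $\delta=1$ and $D$ is even, there is no admissible vector. In all other cases put $q_0=0$, $q_n=D$ and $q_i=\lfloor iD/n\rfloor+1$ for $0<i<n$, and let $p_i=q_i-q_{i-1}$. Then
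\[
b^{\max}_i=i\delta+p_{i+1}-p_1\qquad(1\le i\le n-1)
\]
defines an indices-vector, and an indices-vector $b$ is admissible if and only if $b\preceq b^{\max}$.
\end{prop}

\begin{proof}
In the exceptional case $b_1$ would be odd and smaller than $1$, which is impossible.

Let $p=\lfloor D/n\rfloor$. If $n\nmid D$, every $p_i$ is $p$ or $p+1$. If $n\mid D$, then $(p_1,\dotsc,p_n)=(p+1,p,\dotsc,p,p-1)$. So $p_{i+1}-p_i\ge-1$, unless $n=2$ and $D$ is even, when $p_2-p_1=-2$. Outside the exceptional case it follows that
\[
b^{\max}_i-b^{\max}_{i-1}=\delta+p_{i+1}-p_i\ge0 .
\]
From $\sum_{j<i}b_j^{\max}=\binom i2\delta+q_i-ip_1$ we obtain
\[
|b^{\max}|=\binom n2\delta+D-np_1,\qquad s_i(b^{\max})=\frac{in(n-i)}2\,\delta-(nq_i-iD),
\]
where $1\le nq_i-iD\le n$ for $0<i<n$. Thus \eqref{Eq:cong} says that $|b|\equiv|b^{\max}|$ modulo $n$. It implies $s_i(b)\equiv s_i(b^{\max})$ modulo $n$, and then \eqref{Eq:stab} is equivalent to $s_i(b)\le s_i(b^{\max})$ for all $i$.
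\end{proof}

\section{The moduli space of generalized line bundles}\label{SecMod}

Let $\rM$, $\rG$ and $\bar Z_c$ be as in the introduction, and exclude the exceptional case of Proposition \ref{Prop:max}. The completed local ring of $\rM$ at a stable sheaf $\sF$ pro-represents its deformations, and $T_\sF\rM=\Ext^1(\sF,\sF)$ (see \cite[\S4.5]{HL}). We first stratify $\rG$, and then we treat its global and its local geometry.

\subsection{The stratification by local indices}

We use the Abel map in the manner of Altman and Kleiman \cite{AK}. For multiple curves on a surface it is used in \cite[\S3]{BF}.

\begin{lemma}\label{Lem:Abel}
Let $\sL$ be a sufficiently high power of an ample line bundle and put $m=\Deg\sL-D$. Let $H\subset\Hilb^m(X)$ be the open subscheme of those $W$ for which $\sI_W\otimes\sL$ is stable. Then the map $\alpha\colon H\to\rG$, $W\mapsto\sI_W\otimes\sL$, is smooth and surjective of relative dimension $m-g_n$.
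\end{lemma}

\begin{proof}
By boundedness, we may assume that $\sF^\vee\otimes\sL$ is globally generated and $\Ext^1(\sF,\sL)=0$ for all $\sF\in\rG$. The first condition gives surjectivity. By the second, an injection $\sF\to\sL$ extends along infinitesimal deformations of $\sF$ without obstruction, and the extension has flat cokernel. This gives smoothness. The fibre through $W$ is open in the projective space of lines in $\Hom(\sF,\sL)=H^0(\sI_W^\vee)$. As $X$ is Gorenstein, $\sI_W^\vee/\sO_X$ has length $m$, so $h^0(\sI_W^\vee)=\chi(\sI_W^\vee)=m+1-g_n$.
\end{proof}

\begin{defi}
A \emph{sequence} is an unordered, possibly empty, list $\un u=(u^1,\dotsc,u^l)$ of non-zero indices-vectors. It is \emph{admissible} if its sum is. We put
\[
\cd(\un u)=\sum_{j=1}^l\bigl(w(u^j)-1\bigr).
\]
Let $\wt Z(\un u)\subset\rG\times C^l$ be the set of $(\sF,P_1,\dotsc,P_l)$ such that the $P_j$ are distinct, $b_{P_j}(\sF)=u^j$, and $b_P(\sF)=0$ at all other points. Its image in $\rG$ is the \emph{stratum} $Z(\un u)$.
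\end{defi}

The next lemma extends \cite[Lemma 5.3]{S}, where each $u^j$ is a multiple of some $\eps_h$.

\begin{lemma}\label{Lem:strata}
For every admissible sequence $\un u$, the sets $\wt Z(\un u)$ and $Z(\un u)$ are non-empty, constructible and irreducible of dimension $g_n-\cd(\un u)$.
\end{lemma}

\begin{proof}
For $0\ne\mu\in\cP_n$, let $H_\mu$ be the set of subschemes of $X$ of shape $\mu$ supported at a single point. Those supported at a given point correspond to the orbits, all free, of $\mathrm{GL}_{|\mu|}$ on the pairs in $N_\mu$ equipped with a cyclic vector. By Lemma \ref{Lem:VN}, they form an irreducible set of dimension $|\mu|-\mu_1$. Locally on $X$, the functions $x,y$ define an \'etale map to $\Spec\K[x,y]/(y^n)$, and translation in $x$ identifies these sets at different points. So $H_\mu$ is irreducible of dimension $|\mu|-\mu_1+1$.

Let $\nu^j\in\cP_n$ be defined by $b(\nu^j)=u^j$ and $\nu^j_n=0$. Consider the sheaves $\sI_W\otimes\sE$, where $W=W_1\sqcup\dotsb\sqcup W_l$ with $W_j\in H_{\nu^j}$, and $\sE$ is a line bundle of generalized degree $D+\sum|\nu^j|$. By \eqref{Eq:cong} and Fact \ref{Fact:known}, these data form a non-empty irreducible variety, which maps to $\wt Z(\un u)$. The map is onto. Indeed, given a point of $\wt Z(\un u)$ with sheaf $\sF$, Lemma \ref{Lem:embed} provides such a $W$ for which $\sF$ and $\sI_W$ have isomorphic completed stalks. Their stalks are then isomorphic, and Fact \ref{Fact:known}(2) applies. This proves everything but the dimension, which is the same for the two sets.

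The scheme $\Hilb^m(X)$ is a finite union of pieces, on each of which the local shapes $\mu^1,\dotsc,\mu^k$ are fixed. Such a piece has dimension $m-\sum_j(\mu^j_1-1)$. The set $\alpha^{-1}(Z(\un u))$ is the union of the pieces for which the non-zero $b(\mu^j)$ form $\un u$. Since $\mu_1=w(b(\mu))+\mu_n$, each of them has dimension at most $m-\cd(\un u)$. Starting from any of them, subtract $\mu^j_n\cdot(1^n)$ from each $\mu^j$, discard the zero partitions, and add $\sum_j\mu^j_n$ new points of shape $(1^n)$. The resulting piece attains the bound. We conclude by Lemma \ref{Lem:Abel}.
\end{proof}

This description of the strata is compatible with extensions of the algebraically closed base field, so it applies also to $L$-points.

\subsection{Global geometry: incidence of the components}

\begin{thm}\label{Thm:incidence}
Let $\sF\in\rG$ and let $c$ be admissible. Then $\sF\in\bar Z_c$ if and only if $c=\sum_Pc_P$ for some indices-vectors $c_P\preceq b_P(\sF)$.
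\end{thm}

\begin{proof}
A deformation of $\sF$ defines an $R$-point of $\rG$. Conversely, an $R$-point of $\rG$ lifts to $H$ by Lemma \ref{Lem:Abel}, so it comes from a deformation. Thus $\sF\in\bar Z_c$ if and only if $\sF$ has a deformation with $b(\wt\sF_L)=c$. Now apply Theorem \ref{Thm:spec}.
\end{proof}

Let $\un\eps(c)$ be the sequence formed by the $w(c)$ summands $\eps_h$ of $c$. Theorem \ref{Thm:spec}(2), with $c_P=b_P(\sF)$, shows that $Z(\un\eps(c))$ is dense in $\bar Z_c$. With Lemma \ref{Lem:strata}, this recovers the first part of Savarese's theorem: the $\bar Z_c$ are the irreducible components of $\rM$ meeting $\rG$, and they are distinct and of dimension $g_n$.

\begin{thm}\label{Thm:conn}
There is a stable generalized line bundle which lies on $\bar Z_c$ for every admissible $c$. In particular, $\rG$ and $\bigcup_c\bar Z_c$ are connected.
\end{thm}

\begin{proof}
By Lemma \ref{Lem:strata}, there is $\sF\in\rG$ with local indices-vector $b^{\max}$ at one point and $0$ elsewhere. It lies on every $\bar Z_c$ by Proposition \ref{Prop:max} and Theorem \ref{Thm:incidence}.
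\end{proof}

To describe the intersections of the components we need an order on sequences.

\begin{defi}
We write $\un v\sqsubseteq\un u=(u^1,\dotsc,u^l)$ if the members of $\un v$ can be distributed into $l$ groups, possibly empty, so that the sum of the $j$-th group is $\preceq u^j$. For $\un v$ admissible, $Y(\un v)\subset\rG$ is the union of the strata $Z(\un u)$ with $\un v\sqsubseteq\un u$.
\end{defi}

This relation is transitive. Since $w$ is additive and monotone, $\un v\sqsubseteq\un u$ implies $\cd(\un v)\le\cd(\un u)$. Theorem \ref{Thm:incidence} says that $\bar Z_c\cap\rG=Y(\un\eps(c))$.

\begin{prop}\label{Prop:pure}
The set $Y(\un v)$ is closed in $\rG$ and has pure dimension $g_n-\cd(\un v)$.
\end{prop}

\begin{proof}
Let $c$ be the sum of $\un v$. Decompose each member of $\un v$ into vectors $\eps_h$, and list all the summands as $\eps_{h_1},\dotsc,\eps_{h_w}$. They form $\un\eps(c)$. Put
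\[
\Gamma=\Bigl\{(\sF,Q_1,\dotsc,Q_w)\in\rG\times C^w\ \Bigm|\ \sum_{k:\,Q_k=P}\eps_{h_k}\preceq b_P(\sF)\text{ for all }P\Bigr\}.
\]
We claim that $\Gamma$ is the closure of $\wt Z(\un\eps(c))$. It contains this closure by Theorem \ref{Thm:spec}(1). Conversely, given a point of $\Gamma$, apply Theorem \ref{Thm:spec}(2) with $c_P=\sum_{Q_k=P}\eps_{h_k}$. The decomposition of $c_P$ into vectors $\eps_h$ is unique. So the non-free points of the elementary sheaf $\wt\sF_L$ can be labelled $\wt Q_1,\dotsc,\wt Q_w$, in such a way that $\wt Q_k$ has local indices-vector $\eps_{h_k}$ and specializes to $Q_k$. After a finite extension of $R$ these points are sections, and the claim follows. Thus $\Gamma$ is irreducible of dimension $g_n$.

Let $\Delta\subset C^w$ be defined by $Q_k=Q_{k'}$ whenever the $k$-th and the $k'$-th summand come from the same member of $\un v$. It is smooth of codimension $\cd(\un v)$. Hence every component of $\Gamma\cap(\rG\times\Delta)$ has dimension at least $g_n-\cd(\un v)$. The projection of this set to $\rG$ is proper with image $Y(\un v)$. It has finite fibres, because $\sF$ is not free at any $Q_k$. So $Y(\un v)$ is closed and its components have dimension at least $g_n-\cd(\un v)$. The opposite inequality follows from Lemma \ref{Lem:strata}.
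\end{proof}

\begin{thm}\label{Thm:inter}
Let $\Sigma$ be a non-empty set of admissible vectors. Let $U$ be the set of admissible sequences $\un u$ such that $\un\eps(c)\sqsubseteq\un u$ for all $c\in\Sigma$. Then
\[
\rG\cap\bigcap_{c\in\Sigma}\bar Z_c=\bigsqcup_{\un u\in U}Z(\un u).
\]
The irreducible components of this set are the closures in $\rG$ of the strata $Z(\un u)$, $\un u\in U$, for which there is no $\un v\in U$ with $\un v\sqsubseteq\un u$ and $\cd(\un v)<\cd(\un u)$. Such a component has dimension $g_n-\cd(\un u)$.
\end{thm}

\begin{proof}
The equality is Theorem \ref{Thm:incidence}. By Lemma \ref{Lem:strata}, each component is the closure of a stratum. If there is a $\un v$ as in the statement, then $Z(\un u)\subset Y(\un v)$. The latter set lies in the intersection and is of pure dimension greater than $\dim Z(\un u)$. So the closure of $Z(\un u)$ is not a component. Conversely, if it is not a component, it lies in the closure of a stratum $Z(\un v)$ of greater dimension, with $\un v\in U$. That closure is contained in $Y(\un v)$, so $\un v\sqsubseteq\un u$.
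\end{proof}

\begin{cor}
Two distinct components $\bar Z_c$ and $\bar Z_{c'}$ meet in $\rG$ in dimension $g_n-1$ if and only if
\[
c=a+\eps_i+\eps_j,\qquad c'=a+\eps_{i'}+\eps_{j'}
\]
for an indices-vector $a$ and integers $i,j,i',j'\in\{0,\dotsc,n\}$ with $i+j=i'+j'$.
\end{cor}

\begin{proof}
A sequence with $\cd=1$ consists of one vector with $w=2$ and of some vectors $\eps_h$. So the condition is necessary by Theorem \ref{Thm:incidence} and Corollary \ref{Cor:small}. Conversely, exchanging $c$ and $c'$ if needed, we may assume $i'<i\le j<j'$. The sequence formed by $\eps_i+\eps_j$ and $\un\eps(a)$ has sum $c$ and $\cd=1$, and its stratum lies on both components.
\end{proof}

\begin{rmk}
An intersection of two components need not be equidimensional. Let $n=3$, $3\mid D$, $\delta\ge4$ and $\Sigma=\{0,\,3\eps_1+3\eps_2\}$. The sequences
\[
(\eps_1+\eps_2,\ \eps_1+\eps_2,\ \eps_1+\eps_2)\qquad\text{and}\qquad(3\eps_1,\ 3\eps_2)
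\]
lie in $U$. A smaller element of $U$ would be obtained by splitting their members into vectors $v$ with $|v|$ divisible by $3$, which is impossible. So they give components of dimensions $g_3-3$ and $g_3-4$.
\end{rmk}

\subsection{Local geometry: tangent spaces and singularities}

For a lattice $M$ over $O$, let $e(M)$ be the length of $\End_A(M)/A$. For a generalized line bundle $\sF$, the length $e(\sF)$ of $\un{\End}(\sF)/\sO_X$ is the sum of these numbers over the completed stalks.

\begin{thm}\label{Thm:tangent}
Let $\sF\in\rG$ have indices-vector $b$. Then $\dim T_\sF\rM=g_n+e(\sF)$, and
\[
\sum_{h=1}^{n-1}\min\{h,n-h\}(b_h-b_{h-1})\le e(\sF)\le\sum_{k=1}^{n-1}\ \min_{0\le i<n-k}(b_{i+k}-b_i).
\]
Both bounds are attained for every admissible $b$.
\end{thm}

For curves on a symplectic surface, the equality is related to the duality between the differential of the support map and the Picard action, see \cite[Lemma 2.3.1]{dCRS} and \cite{BF}. Our proof uses no ambient surface. It rests on two lemmata, the first of which also makes $e(M)$ explicit.

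\begin{lemma}\label{Lem:Ext}
Let $y$ act on a lattice $M$ over $O$ by the matrix $\theta$. Then $e(M)$ is the least valuation of a coordinate of
\[
\omega(\theta)=1\wedge\theta\wedge\dotsb\wedge\theta^{n-1}\in{\textstyle\bigwedge^n}\Mat_n(O),
\]
and $\Ext^1_A(M,M)$ has length $2e(M)$.
\end{lemma}

\begin{proof}
Over $\K((x))$ the matrix $\theta$ is cyclic. So $\End_A(M)=\ker(\ad\theta)$ is the saturation of the span of $1,\theta,\dotsc,\theta^{n-1}$. This gives the first assertion.

A self-extension of $M$ splits over $O$. It is therefore given by a block matrix $\bigl(\begin{smallmatrix}\theta&\xi\\0&\theta\end{smallmatrix}\bigr)$ with $\sum_{i}\theta^i\xi\theta^{n-1-i}=0$, and it is trivial exactly when $\xi$ is in the image of $\ad\theta$. These $\xi$ form a saturated submodule of $\Mat_n(O)$. Moreover, $\Ext^1_A(M,M)$ is a torsion module, because $M$ is generically free. Hence it is the torsion submodule of $\coker(\ad\theta)$. As $\ad\theta$ has rank $n^2-n$, its length is the least valuation of a coordinate of $\bigwedge^{n^2-n}\ad\theta$.

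It now suffices to prove the following identity, which goes back to Kostant \cite{Ko} in characteristic zero. Let $\mathfrak g=\Mat_n(\K)$. A volume form and the trace form identify $\End(\bigwedge^{n^2-n}\mathfrak g)$ with $\bigwedge^n\mathfrak g\otimes\bigwedge^n\mathfrak g$. We claim that, as polynomial functions of $\vartheta\in\mathfrak g$,
\[
{\textstyle\bigwedge^{n^2-n}}\ad\vartheta=\gamma\cdot\omega(\vartheta)\otimes\omega(\vartheta)\qquad\text{for some }\gamma\in\K^* .
\]
If $\vartheta$ is cyclic, both the kernel of $\ad\vartheta$ and the orthogonal of its image have basis $1,\vartheta,\dotsc,\vartheta^{n-1}$. So the left-hand side is a non-zero multiple of the non-zero tensor $\omega(\vartheta)\otimes\omega(\vartheta)$. The ratio is an invertible regular function on the set of cyclic matrices. The complement of this set has codimension $3$ in $\mathfrak g$, so the ratio is constant.
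\end{proof}

\begin{lemma}\label{Lem:bound}
A lattice $M$ over $O$ with indices-vector $b$ satisfies
\[
e(M)\le\sum_{k=1}^{n-1}\ \min_{0\le i<n-k}(b_{i+k}-b_i),
\]
with equality if $M$ is a monomial ideal. If $b=\eps_h$, then $e(M)=\min\{h,n-h\}$.
\end{lemma}

\begin{proof}
View $M$ as an ideal of $A$ with quotient of shape $\mu$, and $\End_A(M)$ as a subring of $A'=\K((x))[y]/(y^n)$. The coefficients of $y^k$ in the elements of $\End_A(M)\cap y^kA'$ form a module $x^{-e_k}O$, and $e(M)=\sum_{k=0}^{n-1}e_k$. The coefficients of $y^i$ in the elements of $M\cap y^iA$ form $x^{\mu_{i+1}}O$. Multiplying, we get
\[
e_k\le\mu_{i+1}-\mu_{i+k+1}=b_{i+k}-b_i\qquad(0\le i<n-k).
\]
If $M$ is monomial, these inequalities are also sufficient for $x^{-e_k}y^k$ to preserve $M$. This proves the first assertion.

If $b=\eps_h$, take $\mu=(1^h)$. Then $M=(x-p(y),y^h)$ with $p(0)=0$, and this ideal is monomial in the coordinates $x-p(y)$, $y$. The $k$-th minimum is $1$ for $k\ge\max\{h,n-h\}$ and $0$ otherwise.
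\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:tangent}]
The local-to-global spectral sequence gives
\[
\dim\Ext^1(\sF,\sF)=h^1(\un{\End}(\sF))+h^0(\un{\Ext}^1(\sF,\sF)).
\]
We have $\chi(\un{\End}(\sF))=1-g_n+e(\sF)$, and $h^0(\un{\End}(\sF))=1$ by stability. So the first term is $g_n-e(\sF)$. The second is $2e(\sF)$ by Lemma \ref{Lem:Ext}.

The upper bound follows by summing Lemma \ref{Lem:bound} over the points, since a sum of minima is at most the minimum of the sums. It is attained by a sheaf which is a monomial ideal at one point and is free elsewhere. By the same lemma, elementary sheaves attain the lower bound. They are dense in $\bar Z_b$, so the lower bound holds by upper semicontinuity of the dimension of the tangent space.
\end{proof}

\begin{rmk}
For $n=3$ the local indices determine the dimension of the tangent space \cite[Proposition 5.12]{S}. This fails for $n=4$. In terms of matrix units, $\theta=x(E_{12}+E_{23}+E_{34})$ and $\theta+E_{13}$ both have indices $(1,2,3)$, but Lemma \ref{Lem:Ext} gives $e=6$ and $e=5$ respectively. So the singularity of $\rM$ can vary along a stratum, although the set of components through the point does not.
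\end{rmk}

\begin{thm}\label{Thm:sing}
The scheme $\rG$ is a local complete intersection. For $\sF\in\rG$ the following are equivalent:
\begin{enumerate}
\item $\rM_{\mathrm{red}}$ is smooth at $\sF$;
\item $\sF$ lies on only one irreducible component of $\rM$;
\item $\sF$ is elementary.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X_0=\{y^n=0\}\subset\mathbb A^2$. The completed local ring of $H$ at $W$ is a completed tensor product of completed local rings of schemes $\Hilb^{k}(X_0)$, one for each connected component of $W$. As in \cite{L}, $\Hilb^k(X_0)$ is locally cut out by $k$ equations in $\Hilb^k(\mathbb A^2)$, which is smooth of dimension $2k$ by \cite{F}. Since $\dim H=m$ by Lemmata \ref{Lem:Abel} and \ref{Lem:strata}, $H$ is a local complete intersection. So is $\rG$, because $\alpha$ is smooth and surjective.

Clearly (1) implies (2). If $w(b_P(\sF))\ge2$ for some $P$, Corollary \ref{Cor:small} gives a vector $c_P\preceq b_P(\sF)$ different from $b_P(\sF)$. Then Theorem \ref{Thm:incidence} gives a second component through $\sF$. So (2) implies (3).

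Let $\sF$ be elementary, and take $\sL$ in Lemma \ref{Lem:Abel} ample enough. There is a map $\sF^{(1)}\to\sL^{(1)}$ of line bundles on $C$ whose divisor is reduced and avoids the non-free points of $\sF$. It extends to a map $\sF\to\sL$, necessarily injective, because $\Ext^1(\sF/\sF^{(1)},\sL)=0$. This gives $W\in\alpha^{-1}(\sF)$. The $n$-th part of the shape of $W$ at a point is the multiplicity of the divisor there. So every local shape of $W$ is $(1^h)$ for some $1\le h\le n$.

A subscheme of $X_0$ of this shape lies in the open subscheme of $\Hilb^h(X_0)$ where $1,y,\dotsc,y^{h-1}$ is a basis of the quotient. This open subscheme parametrizes the ideals $(x-p(y),q(y))$, with $\deg p<h$ and $q$ a monic divisor of $y^n$ of degree $h$. It is the product of $\mathbb A^h$ with a one-point scheme. So $H_{\mathrm{red}}$ is smooth at $W$, and (1) follows.
\end{proof}

\begin{rmk}
Condition (3) is the absence of repeated zeros in the criterion of Hausel and Hitchin recalled in the introduction. The one-point scheme in the proof parametrizes the factorizations of $y^n$ into monic factors of degrees $h$ and $n-h$. It is defined by equations of weights $1,\dotsc,n$ in variables of weights $1,\dotsc,h$ and $1,\dotsc,n-h$, so it has length $\binom nh$. Hence the multiplicity of $\rM$ along $\bar Z_c$ is
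\[
\prod_{h=1}^{n-1}\binom nh^{c_h-c_{h-1}}.
\]
This is the formula obtained in \cite[Corollary 1.4]{HH} for the nilpotent cone, which is thus valid on every primitive multiple curve.
\end{rmk}

\end{document}
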